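# Sharp bounds for the overlap of two lifts of a closed geodesic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neumann-Coto and Scott proved that, on an orientable hyperbolic surface, the projection of one lift of a closed geodesic of length $L$ onto another is shorter than $L$. They suggested that a constant can be subtracted when the lifts cross. We show that the best constant is $\log 16$. More precisely, we determine exactly which pairs (length, self-intersection angle) occur, which gives the optimal bound for every $L$. We also prove a sharp projection bound without assuming orientability, and the bound $L+O(1)$ in pinched negative curvature in every dimension.

## 1. Introduction

Let $\gamma$ be a primitive oriented closed geodesic of length $L$ in a complete negatively curved manifold $M=\widetilde M/\Gamma$. Let $l\ne m$ be lifts of $\gamma$ to $\widetilde M$, and let $p$ be the length of the orthogonal projection of $m$ onto $l$. If $l$ and $m$ cross, let $\phi\in(0,\pi)$ be the angle between their positive directions. Throughout,
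$$C=\cosh(L/2),\qquad S=\sinh(L/2),$$
and $\Pi(x)=\arcsin(1/\cosh x)$ is the angle of parallelism.

### Previous results

For orientable hyperbolic surfaces, Neumann-Coto and Scott [NS] proved
$$p<L,\qquad \Pi(L/2)<\phi<\pi-\Pi(L/4),$$
and showed that $p/L$ can approach $1$. For long geodesics this is much stronger than the classical inequality $S^2\sin\phi\ge1$ (see [Be, §11.6]). For disjoint lifts, their Lemma 2.1 is equivalent to $p\le 2\log C$.

The hard case is that of crossing lifts, which requires $C\ge3$ [H]. Here they suggest that $p<L-c$ might hold for a universal $c>0$. They note that $c\approx1.44$ would double their lower bound on $\phi$ [NS, §5].

In curvature between $-\kappa^2$ and $-1$, an estimate of Dey, Kapovich and Liu for axes of isometries of equal translation length gives $p\le 9L+c(\dim M,\kappa)$ [DKL, §4]. I know of no later improvement of these bounds.

### New results

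Let $T_n,U_n$ be the Chebyshev polynomials of the first and second kinds. For $s\geq 2$ put
$$F_1(s)=1+\frac{s^2}{2},\qquad F_n(s)=1+2\sum_{i=1}^nT_i(s-1)\quad(n\ge2).$$
Then $F_n(s)$ increases in both $n$ and $s$. Also $F_n(2)=2n+1$ and $F_n(s)\ge ns+1$.

**Theorem 1.** Let $L>0$ and $0<\phi<\pi$, and put $s=\sinh(L/2)\sin(\phi/2)$. Some complete orientable hyperbolic surface has a primitive closed geodesic of length $L$ crossing itself at angle $\phi$ if and only if
$$s\ge2\qquad\text{and}\qquad ns+1\le\cosh(L/2)\le F_n(s)\ \text{ for some integer } n\ge1 .$$

**Corollary 2.** Crossing lifts on an orientable hyperbolic surface satisfy
$$p\le\log\Big(\frac{S^2}{4}-1\Big)<L-\log16,\qquad 4\,\Pi(L/2)<\phi\le\pi-2\,\Pi(L/4).$$
The constant $\log 16$ and the factors $4$ and $2$ in the angle bounds are best possible.

More precisely, fix $L$ with $C\geq3$. Let $n=\lfloor (C-1)/2\rfloor$, and let $\sigma\ge2$ solve $F_n(\sigma)=C$. Over all crossing lifts of closed geodesics of length $L$ on orientable hyperbolic surfaces,
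$$\min\phi=2\arcsin\frac{\sigma}{S},\qquad \max p=\log\Big(\frac{S^2}{\sigma^2}-1\Big).$$

**Theorem 3.** On every complete hyperbolic surface, orientable or not,
$$p\le 2\log\cosh(L/2),$$
and equality occurs for every $L>0$. If the lifts cross, then $p\le2\log\sinh(L/2)<L-\log4$. The constant $\log 4$ is best possible for non-orientable surfaces.

**Theorem 4.** There is an absolute constant $c_0$ with the following property. Let $M$ be a complete manifold of any dimension with sectional curvatures in $[-\kappa^2,-1]$. Let $\mu=\mu(\dim M,\kappa)\le1$ be a Margulis constant. Then
$$p\le L+2\log(1/\mu)+c_0 .$$
The coefficient of $L$ is optimal. An additive term is necessary, since $p>L$ occurs in the figure-eight knot complement.

The proofs do not use [NS]. On surfaces we write $m=gl$, let $A$ generate the stabilizer of $l$, and read the position of $m$ from the trace of $[A,g]$. The constraints on this trace in Lemma 5 are essentially known [P, G, GMST]. The use of the Farey tessellation follows Bowditch [B2]. The proof of Theorem 4 is modelled on the Euclidean-algorithm proof of the Fine–Wilf periodicity theorem [FW].

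## 2. Commutator traces

Represent isometries of $\mathbb H^2$ by real matrices of determinant $\pm1$, up to sign. Put
$$\tau(P,Q)=\tfrac14\big(\operatorname{tr}[P,Q]-2\big).$$
This is symmetric in $P,Q$ and is unchanged by rescaling either matrix. For $P,Q\in SL_2(\mathbb C)$ we have $\operatorname{tr}PQ+\operatorname{tr}PQ^{-1}=\operatorname{tr}P\operatorname{tr}Q$. If $x,y,z$ are the half-traces of $P,Q,PQ$, then Fricke's identity reads
$$\tau(P,Q)=x^2+y^2+z^2-2xyz-1. \tag{1}$$

Let $A\in\Gamma$ translate $l$ by $L$, and let $m=gl$ with $g\in\Gamma$. Conjugate so that $A=\operatorname{diag}(e^{L/2},\pm e^{-L/2})$. Write $g=(g_{ij})$ and set
$$h=-g_{12}g_{21}\det g,\qquad\text{so that}\qquad 1-h=g_{11}g_{22}\det g .$$
By discreteness $l$ and $m$ have no common endpoint, so all $g_{ij}$ are nonzero.

We have $g(\infty)/g(0)=(h-1)/h$. Hence, after a dilation and possibly a reflection in $l$, the line $m$ is the semicircle from $-h$ to $1-h$. Put $\eta=\min\{|h|,|1-h|\}$. Projection to $l$ is $z\mapsto i|z|$, so:

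* If $0<h<1$, the lines cross, $h=\sin^2(\phi/2)$, and $e^p=\eta^{-1}-1$.
* Otherwise they are disjoint, their distance $d$ satisfies $\eta=\sinh^2(d/2)$, and $e^p=\eta^{-1}+1$.

Multiplying matrices gives $\operatorname{tr}[A,g]=2+h(\lambda+\lambda^{-1}-2)$, where $\lambda=e^L\det A$. Thus
$$\tau(A,g)=\begin{cases}hS^2&\text{if }\det A=1,\\ -hC^2&\text{if }\det A=-1.\end{cases}\tag{2}$$
This computation does not require $A$ to be primitive.

A *hole* of a surface will mean a cusp or a funnel. We use the classical description of hyperbolic three-holed spheres (see [G] or [GMST, §1]).

**(P)** If $X,Y$ is a basis of the group of a hyperbolic three-holed sphere and $X,Y,XY$ represent the holes, then $\operatorname{tr}X\operatorname{tr}Y\operatorname{tr}XY<0$. So the half-traces can be taken to be $a,b,-c$ with $a,b,c\ge1$. Every such triple occurs.

For such a group, (1) gives
$$\tau(X,Y)=a^2+b^2+c^2+2abc-1=(a+b+c-1)^2+2(a-1)(b-1)(c-1).\tag{3}$$

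**Lemma 5.** Let $P,Q$ generate a noncyclic, discrete, torsion-free group $G$ of isometries of $\mathbb H^2$. Then $G$ is free on $P,Q$, the number $\tau=\tau(P,Q)$ depends only on $G$, and $\mathbb H^2/G$ is one of the following:

1. a three-holed sphere, with $\tau\ge4$;
2. a one-holed torus, with $\tau\le-1$;
3. a one-holed Klein bottle, with $\tau\ge\cosh^2(\ell/2)$, where $\ell$ is the length of its two-sided nonseparating simple closed geodesic;
4. a two-holed projective plane, with $\tau\le-4$.

In cases 2 and 3, equality holds if the hole is a cusp.

*Proof.* The group of a closed hyperbolic surface needs at least three generators. So $G$ is free of rank two, the pair $P,Q$ is a basis, and the surface is one of the four listed. By Nielsen's theorem, the commutator of a basis is unique up to conjugacy and inversion. We may therefore compute $\tau$ in any basis.

Case 1 follows from (3).

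In cases 2 and 3, cut along a two-sided nonseparating simple closed geodesic, represented by $Z$. For a suitable basis $Z,B$, the resulting pair of pants has boundary elements $Z$, $BZ^{\mp1}B^{-1}$ and their product. The upper sign is for the torus. By (P), $\operatorname{tr}(ZBZ^{\mp1}B^{-1})\le-2$, with equality for a cusp. This proves case 2. In case 3 it gives
$$\operatorname{tr}[Z,B]=(\operatorname{tr}Z)^2-\operatorname{tr}(ZBZB^{-1})\ge4\cosh^2(\ell/2)+2 .$$

In case 4, cut along a one-sided simple closed geodesic, represented by $B$. For a suitable basis $B,Z$, the boundary elements are $B^2,Z,B^2Z$. Since $\operatorname{tr}B^2>0$, by (P) we may assume that $Z$ and $B^2Z$ have half-traces $b\ge1$ and $-c\le-1$. Let $u,v$ be the half-traces of $B,BZ$. From $B^2=2uB+I$ we get $2uv=-(b+c)$. Applying (1) to $iB$ and $Z$ gives
$$\tau=-u^2-v^2-bc-1\le-(b+c)-bc-1\le-4.\qquad\square$$

## 3. Orientable surfaces

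### Traces of basis elements

Fix a three-holed sphere group as in (P), and write $\tau=s^2$ with $s\ge2$. By (3),
$$a+b+c\le s+1.\tag{4}$$

Basis elements of a free group of rank two, up to conjugacy and inversion, correspond to the vertices of the Farey tessellation. Edges correspond to bases $P,Q$. The two triangles on such an edge have third vertices $PQ$ and $PQ^{-1}$ (see [B2] or [GMST, §2]).

Call $X,Y,XY$ the *base vertices*. Every other vertex $w$ has two *parents*. They are the other vertices of the triangle containing $w$ that is nearest to the base triangle. Put $x(w)=|\operatorname{tr}w|/2\ge1$.

If the parents of $w$ have values $y$ and $z$, then
$$x(w)=y*z:=yz+\sqrt{(y^2-1)(z^2-1)+s^2}.\tag{5}$$
To see this, choose matrices $P,Q$ for the parents with positive traces. By (1), the half-traces of $PQ^{\pm1}$ are the two numbers $yz\pm\sqrt{(y^2-1)(z^2-1)+s^2}$. The larger exceeds both $y$ and $z$.

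Let $w'$ be the vertex opposite $w$ across the edge joining its parents. If that edge belongs to the base triangle, then $w'$ has negative trace by (P). Otherwise $w'$ is a parent of one end of the edge, so inductively $x(w')<\max\{y,z\}$. In both cases $w'$ takes the smaller root, which proves (5).

When $a=b=c=1$, and so $s=2$, all the values are odd integers. This follows inductively because the two roots sum to $2yz$. Write the value at $w$ in this special case as $2n+1$, and call $n$ the *level* of $w$. Exactly the base vertices have level $0$. By (5), if the parents have levels $j,k$, then
$$n=2jk+j+k+\sqrt{jk(2j+2)(2k+2)+1}.\tag{6}$$

**Proposition 6.** Let $w$ have level $n\ge1$.

(a) $x(w)\ge ns+1$.

(b) If $n=1$ or $s\le3$, then $x(w)\le F_n(s)$.

*Proof.* (a) The inequality also holds at level $0$, and $*$ is increasing in each variable on $[1,\infty)$. By induction, (6) and $s\geq2$,
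$$x(w)\ge(js+1)*(ks+1)=1+s\Big(jks+j+k+\sqrt{jk(js+2)(ks+2)+1}\Big)\ge1+ns .$$

(b) *First suppose that a parent of $w$ is a base vertex.* The Farey neighbours of $X$ are the elements $X^kY$, $k\in\mathbb Z$. So, up to permuting $a,b,c$, it suffices to consider $w=X^{-n}Y$ with $n\geq1$. The half-traces $x_n$ of these elements satisfy $x_{-1}=-c$, $x_0=b$ and $x_{n+1}=2ax_n-x_{n-1}$. Hence
$$x_n=bU_n(a)+cU_{n-1}(a).\tag{7}$$
Setting $a=b=c=1$ shows that $X^{-n}Y$ has level $n$.

For $n=1$ we have $x_1=2ab+c$. Using $a^2+b^2\geq 2ab$,
$$s^2=a^2+b^2+cx_1-1\ge(c+1)(x_1-1)\ge2(x_1-1),$$
so $x_1\le F_1(s)$.

Now let $n\ge2$ and $s\le3$, and put $\delta=b+c-2$. By (4), $a\le a+\delta\le s-1\le2$. The polynomial
$$H_n=U_n+U_{n-1}=1+2\sum_{i=1}^nT_i$$
is increasing and convex on $[1,\infty)$. Moreover
$$H_n'(a)\ge 2T_n'(a)=2nU_{n-1}(a)\ge2aU_{n-1}(a)\ge U_n(a).$$
Therefore
$$x_n\le H_n(a)+\delta U_n(a)\le H_n(a+\delta)\le H_n(s-1)=F_n(s).$$

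*Next suppose that the parents have levels $j,k\ge1$.* By (6),
$$n\ge4jk+j+k\ge3(j+k).$$
In particular $n>1$, so we are assuming $s\le3$. Put $R_i=(F_i(s)-1)/(2i)$, and note that $R_i\ge s/2\ge1$.

By induction, the values of the parents satisfy $y\le1+2jR_j$ and $z\le1+2kR_k$. Hence
$$yz-1\le(4jk+2j+2k)R_jR_k,\qquad s^2\le4R_j^2R_k^2,$$
$$y^2-1\le2j(2j+2)R_j^2,\qquad z^2-1\le2k(2k+2)R_k^2.$$
By (5) and (6), $x(w)-1\le2nR_jR_k$. It remains to prove $R_jR_k\le R_n$.

Write $s-1=\cosh\theta$ with $\theta\geq0$. We claim that $R_i\le\cosh(3i\theta/2)$ for all $i\ge1$. For $i\ge2$ this holds because $R_i$ is the average of $\cosh\theta,\dots,\cosh i\theta$. For $i=1$, put $q=\cosh(\theta/2)=\sqrt{s/2}\in[1,2]$. Then $R_1=q^4$, and
$$\cosh(3\theta/2)-R_1=q(q-1)(3+3q-q^2)\ge0 .$$
Jensen's inequality now gives
$$R_n\ge\cosh\frac{(n+1)\theta}2\ge\cosh\frac{3(j+k)\theta}{2}\ge \cosh\frac{3j\theta}{2}\cosh\frac{3k\theta}{2}\ge R_jR_k.\qquad\square$$

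By (4) and part (a), every basis element $w$ satisfies
$$x(w)\le s-1\quad\text{or}\quad x(w)\ge s+1.\tag{8}$$

### Proof of Theorem 1

*Necessity.* Suppose that $l$ and $gl$ cross at angle $\phi$. By (2), $\tau(A,g)=s^2>0$. By Lemma 5, $A,g$ is a basis of a three-holed sphere group, and $s\ge2$.

Since $x(A)=C>s$, inequality (4) shows that $A$ is not a base vertex. Let $n\ge1$ be its level. If $n=1$ or $s\le3$, Proposition 6 gives the conclusion.

Otherwise $s>3$ and $C\ge2s+1$. We have $F_2(s)=4s^2-6s+1\ge3s+1$, and $F_{k+1}(s)-F_k(s)\ge s$ for $k\geq2$. So $F_k(s)\ge(k+1)s+1$ for all $k\ge2$. The intervals $[ks+1,F_k(s)]$ therefore cover $[2s+1,\infty)$, and one of them contains $C$.

*Sufficiency.* Fix $s$ and $n$ as in the statement. The triples with $a+b+c=s+1$ and $\min\{a,b,c\}=1$ form a connected set. By (3), all of them have $\tau=s^2$.

On this set the function (7) takes the value $ns+1$ at $(1,1,s-1)$. It takes the value $F_n(s)$ at $(s/2,s/2,1)$ if $n=1$, and at $(s-1,1,1)$ if $n\ge2$. So it equals $C$ at some triple.

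In the corresponding group take $A=X^{-n}Y$ and $g=X$. These form a basis, so $A$ represents a primitive closed geodesic, and its length is $L$. By (2), $h=s^2/S^2=\sin^2(\phi/2)$. Hence $l$ and $gl$ cross at angle $\phi$. $\square$

### Proof of Corollary 2

Suppose that $(L,\phi)$ satisfies the condition of Theorem 1 with index $k$. Then $2k+1\le C$, so $k\le n$. Hence $C\le F_k(s)\le F_n(s)$, and we obtain
$$2\le\sigma\le s\le C-1 .$$
The value $s=\sigma$ occurs, with index $n$. The value $s=C-1$ occurs, with index $1$.

This gives the formula for $\min\phi$. It also shows that the largest angle has $\sin(\phi/2)=\tanh(L/4)$, that is, $\phi=\pi-2\Pi(L/4)$. Further,
$$\phi/2>\sin(\phi/2)\ge2/S=2\tan\Pi(L/2)>2\Pi(L/2).$$

By §2, $e^p$ is the larger of $S^2/s^2-1$ and its reciprocal. The first quantity is largest at $s=\sigma$. The reciprocal is at most $(C-1)/2$, because $s\le C-1$. Finally, $F_1(\sigma)\le C$ gives $S^2/\sigma^2-1\ge(C-1)/2$. This proves the formula for $\max p$.

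The stated upper bounds on $p$ follow from $\sigma\geq2$ and $S^2<e^L/4$. When $C=2n+1$ we have $\sigma=2$. Along this sequence, $L-\max p\to\log16$ and $\min\phi/\Pi(L/2)\to4$. $\square$

## 4. All surfaces: proof of Theorem 3

By §2, we must show that $\eta\ge1/S^2$ for disjoint lifts and $\eta\ge1/C^2$ for crossing lifts.

**Case 1: $\det A=1$.** By (2) and the trace relation,
$$\operatorname{tr}[A,g]=2+4hS^2,\qquad \operatorname{tr}(AgAg^{-1})=2+4(1-h)S^2.$$
If the lifts are disjoint, one of these traces equals $2-4\eta S^2$. Since $\Gamma$ has no elliptic elements, this is at most $-2$. Hence $\eta\ge1/S^2$.

Suppose that the lifts cross. Then $\tau(A,g)=hS^2$ is positive, so it exceeds $1$ by Lemma 5. It remains to bound $1-h$.

If $\det g=1$, then (8) gives $\sqrt h\,S\le C-1$. So $1-h\ge2/(C+1)>1/C^2$.

If $\det g=-1$, then $g_{11}g_{22}<0$. So the sequence
$$\operatorname{tr}(gA^k)=g_{11}e^{kL/2}+g_{22}e^{-kL/2}$$
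changes sign. It never vanishes, because $\Gamma$ contains no reflection. Replacing $g$ by some $gA^k$, we may assume that $\operatorname{tr}g$ and $\operatorname{tr}Ag$ have opposite signs.

Then $P=Ag$ and $Q=g^{-1}$ are glide reflections with $PQ=A$. Their half-traces $u,v$ satisfy $uv>0$, and $\tau(P,Q)=hS^2$. Applying (1) to $iP,iQ$ gives
$$(1-h)S^2=u^2+v^2+2uvC .$$
By (2), squaring a glide reflection of half-trace $u$ multiplies $\tau$ by $-4u^2$. Thus
$$\tau(P^2,Q^2)=16u^2v^2hS^2>0.$$
Since $P^2$ and $Q^2$ preserve orientation, Lemma 5 shows that this number is at least $4$. Hence $2uvC>1$, and so $1-h>1/S^2$.

**Case 2: $\det A=-1$.** Replacing $g$ by $gA$ if necessary, assume that $\det g=1$.

Suppose that $h>0$. Then $\tau(A^2,g)=h\sinh^2L>0$, so $A^2,g$ is a basis of a three-holed sphere group. By (8), $|\sqrt h\sinh L-\cosh L|\ge1$. Equivalently,
$$h\ge C^2/S^2\quad\text{or}\quad h\le S^2/C^2.$$
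In the first case the lifts are disjoint and $\eta=h-1\ge1/S^2$. In the second they cross and $1-h\ge1/C^2$. We also have $h\ge4/C^2$, by Lemma 5 applied to the non-orientable group $\langle A,g\rangle$, for which $\tau=-hC^2<0$.

Suppose that $h<0$. Then $\tau(A,g)=\eta C^2>0$. So $\mathbb H^2/\langle A,g\rangle$ is a one-holed Klein bottle, and
$$\eta C^2\ge\cosh^2(\ell/2),$$
where $\ell$ is the length of its two-sided nonseparating simple closed geodesic $\zeta$.

The complement of $\zeta$ is orientable, so $l$ crosses a lift $\tilde\zeta$ of $\zeta$. The lifts $\tilde\zeta$ and $A\tilde\zeta$ are distinct, hence disjoint, and their distance $d$ is at most $L$. Case 1 applied to $\zeta$ gives $\sinh(d/2)\sinh(\ell/2)\ge1$. Therefore $\cosh^2(\ell/2)\ge C^2/S^2$, and $\eta\ge1/S^2$.

**Sharpness.** For every $L$, some once-punctured torus has a simple closed geodesic of length $L$. Extend the corresponding element $A$ to a basis $A,g$. Then $hS^2=-1$, so $e^p=C^2$.

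For crossing lifts, take a once-punctured Klein bottle with basis $Z,B$ as in the proof of Lemma 5. Any value $\ell>0$ is possible. Put $A=ZB^{2k}$ and $g=B$. When $B$ is diagonal, all entries of $Z$ are nonzero, as in §2. So $L\to\infty$ as $k\to\infty$.

Since $hS^2=\cosh^2(\ell/2)$, the lifts cross for large $k$, and
$$L-p\longrightarrow\log\big(4\cosh^2(\ell/2)\big).$$
Now let $\ell\to0$. $\square$

## 5. All dimensions: proof of Theorem 4

Every nontrivial $f\in\Gamma$ has infinite order. Its fixed set $\operatorname{Fix}f\subset\partial\widetilde M$ has one or two points. We use the Margulis lemma and the classification of elementary discrete groups in the following standard forms [BGS], [B1, §3]. Here $f,f'\in\Gamma$ are nontrivial.

**(E1)** If $f$ and $f'$ both move some point by less than $\mu$, then $\operatorname{Fix}f=\operatorname{Fix}f'$.

**(E2)** If $f'$ preserves $\operatorname{Fix}f$, then $\operatorname{Fix}f'=\operatorname{Fix}f$.

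Let $G=\langle A,g\rangle$. Since $gl\ne l$, (E2) gives:

$(\star)$ The group $G$ preserves no set $\operatorname{Fix}f$ with $f\ne1$. In particular $G$ is nonabelian.

All geodesics below have unit speed. We need a standard fellow-travelling estimate.

**Lemma 7.** There is an absolute constant $c_1$ with the following property. If the projection of $m$ contains $l([\alpha,\beta])$ and $\beta-\alpha\ge c_1$, then $m$ can be parametrized, in one of its two directions, so that
$$d(l(t),m(t))\le c_1(e^{\alpha-t}+e^{t-\beta})\qquad\text{for all }t\in\mathbb R.$$

*Proof.* Take $x,y\in m$ projecting to $l(\alpha),l(\beta)$. Since $\widetilde M$ is CAT$(-1)$, each side of the quadrilateral on these four points lies within distance $2$ of the other three. Projection is $1$-Lipschitz, so $l(\alpha+3)$ and $l(\beta-3)$ are at distance at least $3$ from the sides $[x,l(\alpha)]$ and $[y,l(\beta)]$. Hence there are $x',y'\in m$ within distance $5$ of $l(\alpha),l(\beta)$ respectively.

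Suppose two geodesics from a common point are at distance $D$ at time $T$. By comparison with $\mathbb H^2$, they are at distance at most $2\sinh(D/2)e^{t-T}$ at each time $t\in[0,T]$.

Apply this to $l$ and $[l(\alpha),y']$, issuing from $l(\alpha)$. Then apply it to $[y',l(\alpha)]$ and $[y',x']$, issuing from $y'$. In each case $D\le10$ at the end of the shorter segment. This gives the estimate on $[\alpha+5,\beta-5]$. Its left side is $2$-Lipschitz in $t$, so it holds on all of $\mathbb R$ after increasing $c_1$. $\square$

Suppose that $p>L+2R$, where $R\ge c_1$ and the number $\varepsilon=c_1e^{-R}$ satisfies
$$20e^6\varepsilon<\mu.$$
We derive a contradiction. This proves the inequality, since we can take $R=\log(1/\mu)+c_0/2$ with $c_0$ absolute.

Parametrize $l$ so that $Al(t)=l(t+L)$ and the projection of $m$ contains $l([-R,L+R])$. Put $Q=g^{-1}$. By Lemma 7, for some $b\in\mathbb R$ and one choice of sign,
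$$d\big(Ql(t),\,l(b\pm t)\big)\le\varepsilon(e^{-t}+e^{t-L})\qquad\text{for all }t.\tag{9}$$
Replacing $Q$ by $A^kQ$ adds $kL$ to $b$ and does not change the group $\langle A,Q\rangle=G$.

### The minus sign

Arrange that $t_0=b-L\in[0,L)$, and put $P=A^{-1}Q$. Up to errors of at most $2\varepsilon$, the isometry $Q$ exchanges $l(t_0)$ and $l(L)$, while $P$ exchanges $l(t_0)$ and $l(0)$. So $P^2$ and $Q^2$ move $l(t_0)$ by at most $4\varepsilon<\mu$.

Both squares are nontrivial, because $P,Q$ generate the nonabelian torsion-free group $G$. By (E1), $\operatorname{Fix}P^2=\operatorname{Fix}Q^2$. Both $P$ and $Q$ preserve this set, contradicting $(\star)$.

### The plus sign

Arrange that $0\le b<L$. We run the Euclidean algorithm on $(L,b)$ and show that the errors stay bounded, however many steps it takes.

For $a>b\ge0$, say that a generating pair $(P,Q)$ of $G$ has *type* $(a,b;\delta)$ if there are $\rho,\rho'\ge0$ with $\rho+\rho'\le\delta$ such that, for all $t$,
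$$d(Pl(t),l(t+a))\le\delta e^{-t}+\rho e^{t-b},$$
$$d(Ql(t),l(t+b))\le\delta e^{-t}+\rho'e^{t-a}.$$
By (9), the pair $(A,Q)$ has type $(L,b;\varepsilon)$.

Suppose that $(P,Q)$ has type $(a,b;\delta)$ with $b\ge1$. Write $a=kb+r$ with $k\geq1$ an integer and $0\le r<b$. Put $W=Q^{-k}P$ and
$$q=(1-e^{-b})^{-1}\le1+2e^{-b}\le2.$$
The triangle inequality gives
$$\begin{aligned}d(Wl(t),l(t+r))&\le d(Pl(t),l(t+a))+\sum_{j=0}^{k-1}d\big(Ql(t+r+jb),\,l(t+r+(j+1)b)\big)\\&\le\delta(1+2e^{-r})e^{-t}+(\rho+q\rho')e^{t-b}.\end{aligned}$$
In the bound for $Q$, we have $\rho'e^{t-a}\le(\rho'e^{-b})e^{t-r}$. Also
$$\rho+q\rho'+\rho'e^{-b}\le\delta(1+3e^{-b}).$$
Hence the generating pair $(Q,W)$ has type $\big(b,r;\delta(1+3e^{-r})\big)$.

Repeat this step until the second entry is less than $1$. Successive remainders satisfy $r_i\ge r_{i+1}+r_{i+2}\geq 2r_{i+2}$, so the process stops. Read backwards, the remainders are at least $0,1,1,2,3,5,\dots$. Thus $\sum e^{-r_i}<2$, and so $\prod(1+3e^{-r_i})<e^6$. We obtain a generating pair $(P,Q)$ of type $(a,b;\delta)$ with $b<1$ and $\delta=e^6\varepsilon$.

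For $t\in[0,1]$, both $PQl(t)$ and $QPl(t)$ lie within $2(1+e)\delta<8\delta$ of $l(t+a+b)$. So the commutator
$$K=P^{-1}Q^{-1}PQ$$
moves each point of $l([0,1])$ by at most $16\delta$. By $(\star)$, $K\ne1$.

The point $Ql(0)$ is within $2\delta$ of $l(b)$. Hence both $K$ and $Q^{-1}KQ$ move $l(0)$ by at most $20\delta<\mu$. By (E1), $Q$ preserves $\operatorname{Fix}K$. Therefore so does $KQ^{-1}=P^{-1}Q^{-1}P$. By (E2),
$$\operatorname{Fix}Q=\operatorname{Fix}K=P^{-1}(\operatorname{Fix}Q).$$
So $G$ preserves $\operatorname{Fix}K$, contradicting $(\star)$. This proves the inequality.

### Optimality

The surface groups in Theorem 3 act on real hyperbolic space of every dimension at least two. So the coefficient of $L$ cannot be lowered in any dimension.

By Riley [R], the figure-eight knot group is generated by
$$P=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad Q=\begin{pmatrix}1&0\\ \omega&1\end{pmatrix},\qquad\omega=e^{i\pi/3}.$$
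The element $A=QP^{-1}$ has trace $t=2-\omega$. Its translation length satisfies
$$4\cosh L=|t|^2+|t^2-4|=3+\sqrt{13},$$
so $L<\log3$. Its axis $l$ has endpoints $z_0$ and $z_0+D$, where $D^2=(t^2-4)/\omega^2=1-4/\omega$.

The map $z\mapsto(z-z_0)/(z-z_0-D)$ sends the endpoints of $l$ to $0$ and $\infty$. It sends those of $m=Pl$ to $1/(1-D)$ and $1+D$. Therefore
$$p\ge\log|1-D^2|=\log4>L.\qquad\square$$

## References

[BGS] W. Ballmann, M. Gromov, V. Schroeder, *Manifolds of Nonpositive Curvature*, Birkhäuser, 1985.

[Be] A. F. Beardon, *The Geometry of Discrete Groups*, Springer, 1983.

[B1] B. H. Bowditch, Geometrical finiteness with variable negative curvature, *Duke Math. J.* 77 (1995).

[B2] B. H. Bowditch, Markoff triples and quasifuchsian groups, *Proc. London Math. Soc.* 77 (1998).

[DKL] S. Dey, M. Kapovich, B. Liu, Ping-pong in Hadamard manifolds, arXiv:1806.07020.

[FW] N. J. Fine, H. S. Wilf, Uniqueness theorems for periodic functions, *Proc. Amer. Math. Soc.* 16 (1965).

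[G] W. M. Goldman, The modular group action on real SL(2)-characters of a one-holed torus, *Geom. Topol.* 7 (2003), 443–486.

[GMST] W. Goldman, G. McShane, G. Stantchev, S. P. Tan, Automorphisms of two-generator free groups and spaces of isometric actions on the hyperbolic plane, arXiv:1509.03790.

[H] J. Hempel, Traces, lengths, and simplicity for loops on surfaces, *Topology Appl.* 18 (1984).

[NS] M. Neumann-Coto, P. Scott, A geometric property of closed geodesics on hyperbolic surfaces, arXiv:1905.10722. Published as: A property of closed geodesics on hyperbolic surfaces, *Groups Geom. Dyn.* 17 (2023), 1–33. Statements and numbering are quoted from the arXiv version.

[P] N. Purzitsky, Two generator discrete free products, *Math. Z.* 126 (1972), 209–223.

[R] R. Riley, A quadratic parabolic group, *Math. Proc. Cambridge Philos. Soc.* 77 (1975).
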